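# Restoration of the Maximal Persistent Current by the Coulomb Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of spinless electrons on a tight-binding ring with independent random site energies is studied without approximation. For a family of tall, dilute rings it is proved that the $1/r$ interaction raises the persistent current asymptotically to the largest value that any disorder and any interaction permit. In the same samples the current is smaller by a diverging factor if the interaction is absent, or is replaced by a short-range repulsion of any strength. This occurs at every fixed ratio of Coulomb energy to hopping. At strong coupling the factor can be a stretched exponential of the circumference. The effect is traced to the exclusion of the electrons from rare potential traps.

---

A normal-metal ring enclosing a magnetic flux carries a current in equilibrium [1]. Early measurements on single gold rings [2] gave values comparable with $I_0=ev_F/L$, the current of an ideal one-dimensional ring of circumference $L$. Later measurements agree with the theory of independent electrons [3], but the early ones raised a question of principle. How much of the current destroyed by disorder can the repulsion between electrons restore?

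Perturbation theory gives an interaction-induced average current that is much smaller than $I_0$ [4]. Enhancement has also been found in one-dimensional continuum and Hubbard models [5]. Rigorous results include Vignale's upper bound, valid for arbitrary disorder and interaction [6]. For bosons in the mean-field limit, Könenberg, Moser, Seiringer and Yngvason proved that repulsion can restore the full superfluid stiffness in a random potential [7].

For spinless electrons on multichannel rings the evidence has been numerical. Yoshioka and Kato [8] treated up to 480 sites in the Hartree-Fock approximation. They reported that the Coulomb interaction lifts the current above $I_0$, whereas a nearest-neighbor interaction does not. Their later calculation on $6\times6\times20$ sites gave an enhanced current below $I_0$ [9]. Bouzerar and Poilblanc also found the long-range interaction more effective, although the current stayed far below its clean value [10]. Exact diagonalization shows an enhancement for a few electrons at intermediate coupling [11], and individual one-dimensional samples show large peaks at charge rearrangements [12]. To our knowledge, neither the enhancement nor the need for a long range has been proved for the Hamiltonian of Ref. [8].

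Here we prove both for the exact ground state of that Hamiltonian, in a regime of low density. We also show that the enhancement factor is unbounded, and that the enhanced current saturates Vignale's bound.

We set the hopping $t$ and the lattice constant equal to one. The sites are $x=(\ell,w,h)$, with $\ell\in\mathbb Z_L$, $1\le w\le N_w$ and $1\le h\le N_h$. We take $N_w=1$ or $2$, the two- and three-dimensional families for which Ref. [8] examined the dependence on the cross section. There are $N$ electrons, and $N_h=Nd$ with $d$ an integer. The Hamiltonian is

$$
\mathcal H=\sum_{x,y}(K_\theta+\varepsilon)_{xy}\,c_x^\dagger c_y+\frac12\sum_{x\ne y}v(r_{xy})(n_x-\rho_0)(n_y-\rho_0). \tag{1}
$$

The $\varepsilon_x$ are independent and uniform on $[-W/2,W/2]$, and $\rho_0=1/(dLN_w)$ is the neutralizing charge. The distance is

$$
r_{xy}^2=\frac{\sin^2[\pi(\ell-\ell')/L]}{\sin^2(\pi/L)}+(w-w')^2+(h-h')^2 .
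$$

The operator $K_\theta$ is the nearest-neighbor hopping plus a constant:

$$
\langle f,K_\theta f\rangle=\sum_{\text{bonds}}|\nabla_\theta f|^2,\qquad \nabla_\theta f=f_x-e^{i\theta_{xy}}f_y .
$$

Here $f=0$ beyond the two ends. The phase $\theta_{xy}$ is $\theta/L$ on bonds along the circumference and zero otherwise, with $\theta=2\pi\phi/\phi_0$. We have

$$
K_\theta\ge\tau(\theta)\equiv\min_{k\in\mathbb Z}\Big[2-2\cos\frac{\theta+2\pi k}{L}\Big],
$$

and $\tau(\theta)=\theta^2/L^2+O(L^{-4})$ for $|\theta|\le\pi$.

Let $E(\theta)$ be the exact ground-state energy. The current and its dimensionless harmonics are defined by

$$
I=-\frac{\partial E}{\partial\phi}=\frac1{\phi_0}\sum_{n\ge1}I_n\sin n\theta .
$$

In the convention of Ref. [8], $I_0$ corresponds to $|I_1|=4\pi/L$.

Since $\partial_\theta^2K_\theta\le2/L^2$, the function $E(\theta)-N\theta^2/L^2$ is a minimum of concave functions. Hence $2N/L^2-E''$ is a positive measure with mass $4\pi N/L^2$ per period. For every disorder and every interaction it follows that

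$$
|I|\le I_{\max}\equiv\frac{4\pi^2N}{L^2\phi_0},\qquad |I_n|\le\frac{8\pi N}{nL^2}. \tag{2}
$$

The first inequality is the lattice form of Vignale's bound.

We consider sequences of rings with $L\to\infty$ that satisfy the following conditions.

- **(A)** $\omega\equiv WL\le(\ln L)^{-1/3}$.
- **(B)** $d\ge L^{5/4}$, $\ \ln d\le1/W$, and $\omega^2\ln d\to\infty$.
- **(C)** $\eta\equiv VL^4/d^3\to0$ and $\omega^{1/2}\ln\eta\to0$.
- **(D)** $N\ge L+VL^2(\ln d)^2/d$.

The disorder average is written $\mathbb E$.

**Theorem 1.** *Let $v(r)=V/r$, and assume (A)–(D). There is a nonrandom, flux-independent $E_*$ such that*

$$
\mathbb E\max_\theta\big|E(\theta)-E_*-N\tau(\theta)\big|=o(N/L^2). \tag{3}
$$

*Consequently $I_n=(-1)^n[1+o(1)]\,8\pi N/(nL^2)$ for each fixed $n$, and $I/I_{\max}\to-2\phi/\phi_0$ for $|\phi|<\phi_0/2$, both in probability. Thus the bounds (2) are asymptotically attained.*

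**Theorem 2.** *Assume (A), (B) and $N\ge L$. Let $v\ge0$ be any interaction that vanishes for $r>d^{4/5}$, including $v=0$. There are constants $c,C>0$, independent of $v$, such that for large $L$*

$$
\mathbb E\sup_\phi|I|\le C\,I_{\max}\exp\big(-c\,WL\sqrt{\ln d}\,\big). \tag{4}
$$

The bound (4) carries over to the harmonics, since $|I_n|\le2\phi_0\sup|I|$. By Markov's inequality, with probability tending to one the Coulomb interaction multiplies $|I_1|$ by at least $\exp(c'WL\sqrt{\ln d})$. Two choices of parameters illustrate this. In both, $W=L^{-1}(\ln L)^{-1/3}$.

(i) Fix any $V>0$, and take $d=\lceil(L^4\ln L)^{1/3}\rceil$ and $N=\lfloor L\ln L\rfloor$. All dimensions are then polynomial in $L$. The enhancement factor is at least $\exp[c(\ln L)^{1/6}]$, and in probability

$$
\frac{|I_1|}{4\pi/L}\ \begin{cases}\to0&\text{without interaction, or with a short-range repulsion,}\\ \sim2\ln L&\text{with the Coulomb interaction.}\end{cases}
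$$

This is the pattern reported in Figs. 1–3 of Ref. [8], with an unbounded separation on both sides of $I_0$.

(ii) Take $d=\lfloor e^{1/W}\rfloor$, $V=d^3/(L^4\ln L)$ and $N=d^2$. The factor is now at least $\exp[cL^{1/2}(\ln L)^{-1/6}]$, at the price of exponentially large $V$ and $N_h$.

The scope of these results should be stated plainly. The Hamiltonian and the form of the disorder are those of Ref. [8], and case (i) includes the couplings $V\lesssim t$ discussed there. Our rings, however, are tall, dilute and weakly disordered. The theorems say nothing about diffusive metals near half filling, and they are not an explanation of the experiments.

We now give the proofs. The constants $c,C$ may change from line to line, and $L$ is large. The conditions imply $\omega\ge1/L$ and $\eta\ge d^{-1/10}$. When needed, the disorder is continued beyond the ends of the ring by independent copies.

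We repeatedly use the identity, valid for real $\chi$,

$$
\langle\chi f,K_\theta\chi f\rangle=\operatorname{Re}\langle\chi^2f,K_\theta f\rangle+\sum_{\text{bonds}}(\chi_x-\chi_y)^2\operatorname{Re}\big(\bar f_xe^{i\theta_{xy}}f_y\big). \tag{5}
$$

It shows that localizing with a partition $\sum\chi^2=1$ on a length scale $s$ costs at most $C/s^2$ per electron.

The first two lemmas concern one electron on a torus $T$. This torus consists of $L'$ consecutive layers closed periodically in $h$, where $L'/L$ is a fixed integer. Constants may depend on that integer. We write $\|f\|_\theta^2=\langle f,K_\theta f\rangle+L^{-2}\|f\|^2$.

Lemma 1 says that typical disorder only shifts the low-lying spectrum. Its proof is a lattice version of the exponential transformation of Hairer and Labbé [13].

**Lemma 1.** *Let the $\varepsilon_x$ on $T$ be independent and identically distributed, with mean zero, variance $\sigma^2$ and $|\varepsilon_x|\le W$. Put $\Delta=\sigma^2\ln L/(2\pi N_w)$. With probability at least $1-C\omega^{3/2}$ there is a function $u>0$ with $|u-1|\le C\omega^{1/4}$ such that, for all $f$ and $\theta$,*

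$$
\big|\langle uf,(K_\theta+\varepsilon+\Delta)uf\rangle-\langle f,K_\theta f\rangle\big|\le C\omega^{1/4}\|f\|_\theta^2 . \tag{6}
$$

*Proof.* By (A), $L^2\Delta\le1/\omega$. Let $G=(K_0+L^{-2})^{-1}$, $Y=-G\varepsilon$ and $u=e^Y$. Expanding the square on each bond gives

$$
\langle uf,K_\theta uf\rangle=\sum_{\text{bonds}}u_xu_y|\nabla_\theta f|^2+\sum_xu_x(K_0u)_x|f_x|^2 . \tag{7}
$$

Since $K_0Y=-\varepsilon-Y/L^2$, Taylor's formula gives, when $\max|Y|\le1$,

$$
\frac{K_0u}{u}+\varepsilon=-\frac Y{L^2}-\Gamma+O(\max|\nabla Y|^3),\qquad \Gamma_x=\frac12\sum_{y\sim x}(Y_y-Y_x)^2 . \tag{8}
$$

We estimate these terms by Fourier analysis, with hats denoting Fourier multipliers. For $N_w=2$ the modes odd in $w$ have $\hat K_0\ge2$ and contribute only bounded terms. First,

$$
\mathbb E\Gamma_x=\frac{\sigma^2}{|T|}\sum_k\hat K_0\hat G^2=\Delta+O(W^2).
$$

By Hoeffding's inequality, $Y_x$ is sub-Gaussian with variance parameter $C\omega^2$. Using $|e^{is}-1|^2\le2|s|$, the parameter of $Y_x-Y_y$ is at most

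$$
\frac{CW^2}{|T|}\sum_k|e^{ik\cdot x}-e^{ik\cdot y}|^2\hat G^2\le C\omega^2\frac{|x-y|}L .
$$

In the corresponding metric, $T$ is covered by $C\delta^{-4}$ balls of radius $\omega\delta$. Dudley's entropy bound [14] therefore gives $\mathbb E\max Y^2\le C\omega^2$. Hence $\max|Y|\le\omega^{1/4}$ except with probability $C\omega^{3/2}$.

For neighboring sites the parameter is at most $CW^2\ln L$. A union bound gives $\max|\nabla Y|\le CW\ln L$ except with probability $L^{-2}\le\omega^2$. The cubic term in (8) is then at most $C\omega/L^2$.

It remains to control $\tilde\Gamma=\Gamma-\mathbb E\Gamma$. For linear forms $a\cdot\varepsilon$ and $a'\cdot\varepsilon$,

$$
\operatorname{Cov}\big[(a\cdot\varepsilon)^2,(a'\cdot\varepsilon)^2\big]\le CW^4\Big[(a\cdot a')^2+\sum_za_z^2a_z'^2\Big].
$$

Apply this to bond differences of $Y$ at $x$ and at $y$. As a function of $x-y$, the product $a\cdot a'$ has Fourier transform bounded by $C\hat K_0\hat G^2\le C\hat G$. By the Hausdorff-Young inequality, the sums over $y$ of $(a\cdot a')^4$ and of $G_{xy}^4$ are both at most

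$$
C\Big(|T|^{-1}\sum_k\hat G^{4/3}\Big)^3\le CL^2 .
$$

So $\sum_y(a\cdot a')^2G_{xy}^2\le CL^2$. The second term in the covariance, multiplied by $G_{xy}^2\le C\ln^2L$ and summed over $y$, gives at most $C\ln^4L$. Thus the Hilbert-Schmidt norm obeys

$$
\mathbb E\|G^{1/2}\tilde\Gamma G^{1/2}\|_{\rm HS}^2=\sum_{x,y}\operatorname{Cov}(\Gamma_x,\Gamma_y)G_{xy}^2\le CW^4L^4=C\omega^4 .
$$

Except with probability $C\omega^{3/2}$, this norm is at most $\omega^{5/4}$. Since $|\nabla_0|g||\le|\nabla_\theta g|$, we then have $|\langle g,\tilde\Gamma g\rangle|\le\omega^{5/4}\|g\|_\theta^2$ for every $g$.

Taking $g=f$ gives

$$
\|uf\|_\theta^2\le C\big(\|f\|_\theta^2+\langle f,\Gamma f\rangle\big)\le C\omega^{-1}\|f\|_\theta^2 .
$$

Taking $g=uf$ then gives $|\langle uf,\tilde\Gamma uf\rangle|\le C\omega^{1/4}\|f\|_\theta^2$. Inserting these estimates in (7) and (8) proves (6). ∎

From now on $\Delta$ refers to the uniform distribution, $\sigma^2=W^2/12$. The next lemma controls atypical disorder.

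**Lemma 2.** *For $0<\alpha\le1/4$ there is a function $S$ of the disorder on $T$, with $\mathbb Ee^{S^2/4}\le2$, such that for all $\theta$*

$$
K_\theta+\varepsilon\ge\alpha K_\theta+\tau(\theta)-\Delta-C\Big[\frac{\omega^{1/4}}{L^2}+\alpha\Big(\Delta+\frac1{L^2}\Big)+\frac{W^2S^2}\alpha\Big]. \tag{9}
$$

*Proof.* Let $\mathcal G$ be the set of $\varepsilon'\in[-W/2,W/2]^T$ for which

$$
(1-2\alpha)K_\theta+\varepsilon'\ge(1-2\alpha)\tau(\theta)-\frac\Delta{1-2\alpha}-\frac{C\omega^{1/4}}{L^2}\quad\text{for all }\theta .
$$

This set is closed and convex. Lemma 1, applied to $\varepsilon/(1-2\alpha)$, gives $\mathbb P(\mathcal G)\ge1/2$.

Talagrand's inequality [15] states that, for independent coordinates in a cube of side $W$ and a convex subset $\mathcal G$, the Euclidean distance satisfies

$$
\mathbb E\exp\big[\operatorname{dist}(\varepsilon,\mathcal G)^2/4W^2\big]\le1/\mathbb P(\mathcal G).
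$$

Put $S=\operatorname{dist}(\varepsilon,\mathcal G)/W$, and write $\varepsilon=\varepsilon'+z$ with $\varepsilon'\in\mathcal G$ and $\|z\|_2=WS$.

Bounding $|f|^2$ by its maxima along rows and along columns gives the two-dimensional Ladyzhenskaya inequality $\|f\|_4^2\le C\|f\|_\theta\|f\|$. Hence

$$
|\langle f,zf\rangle|\le WS\|f\|_4^2\le\alpha\|f\|_\theta^2+\frac{CW^2S^2}\alpha\|f\|^2 .
$$

Adding this to the inequality that defines $\mathcal G$ gives (9). ∎

We turn to the Coulomb term $U$ of (1), which is a function of the electron positions. Order the heights as $h_1\le\dots\le h_N$, and put $h_0=0$. Fix an integer $b$, and let $X=bL$ and $y_j=jd-\lfloor d/2\rfloor$. The proof below combines the convexity idea behind one-dimensional Wigner lattices [16] with a decomposition of the kernel into windows [17].

**Lemma 3.** *There is a constant $U_0$, independent of $b$, such that every configuration satisfies*

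$$
U\ge U_0+p\sum_{j=1}^N|h_j-h_{j-1}-d|-o(N/L^2),\qquad p=\frac{cVX}{d^3}. \tag{10}
$$

*If $|h_j-y_j|\le X$ for all $j$, then $U\le U_0+o(N/L^2)$. Both errors are uniform in the configuration.*

*Proof.* Define an even kernel by $v_0(s)=(s^2+L^2)^{-1/2}$ for integers $s\ge2L$, continued linearly down to $s=0$. Its second differences $\kappa_r$ vanish for $1\le r\le2L$, and lie between $c/r^3$ and $C/r^3$ for $r>2L$. Moreover,

$$
v_0(s)=\sum_{r\ge1}\kappa_r(r-|s|)_+ .
$$

We have $v_0(0)<0.81/L$. Since $(s^2+L^2)^{-1/2}$ is first concave and then convex, it lies above $v_0$ everywhere. Thus $1/r_{xy}-v_0(h-h')\ge0$, and this difference is at most $CL^2/|h-h'|^3$ when $|h-h'|\ge2L$.

Let $\delta(s)$ be the average of $1/r_{xy}$ over the sites $y$ of a layer at height difference $s$, minus $v_0(s)$. The term $y=x$ is counted as zero. Because $N_w\le2$, $\delta$ does not depend on $x$. It is nonnegative and obeys the same decay bound. Therefore

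$$
\rho_0\sum_{y\ne x}\frac1{r_{xy}}=\frac1d\Big[\sum_{h'=1}^{N_h}v_0(h-h')+\text{const}-e(h)\Big],\qquad e(h)=\sum_{h'\notin[1,N_h]}\delta(h-h')\ge0 .
$$

For a window of $r$ consecutive layers, let $n$ be the number of electrons in it. Let $q$ be the number of its layers that belong to the ring, divided by $d$. Exactly $(r-|h-h'|)_+$ such windows contain both $h$ and $h'$. Consequently

$$
\frac UV=\text{const}+Q+\sum_{j<k}\Big[\frac1{r_{jk}}-v_0(h_j-h_k)\Big]+\frac1d\sum_je(h_j),
$$

$$
Q=\frac12\sum_r\kappa_r\sum_{\text{windows}}(n-q)^2 .
$$

The last two sums in $U/V$ are nonnegative. If all $|h_j-y_j|\le X$, they are at most $CNL^2/d^3$.

Write $q=m+\beta$ with $m$ an integer and $0\le\beta<1$. Then

$$
(n-q)^2=A+(1-2\beta)(n-q)+\beta(1-\beta),\qquad A=(n-m)(n-m-1)\ge0 .
$$

The last term is independent of the configuration.

At fixed $r$, the sum of $n-q$ over all windows is zero. All windows inside the ring have the same value $\beta_r$ of $\beta$. So the middle terms add up to the sum of $2(\beta_r-\beta)(n-q)$ over the windows that cross an end of the ring. There are at most $2r$ of these, and they satisfy

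$$
|\beta_r-\beta|\le\min(1,r/d),\qquad 2|n-q|\le A+2 .
$$

Since $\sum_r\kappa_r\,r\min(1,r/d)\le C\ln d/d$, there is a constant $Q_0$ such that

$$
\frac12\sum_r\kappa_r\sum_{\text{inside}}A-\frac{C\ln d}d\ \le\ Q-Q_0\ \le\ \sum_r\kappa_r\sum_{\text{all}}A+\frac{C\ln d}d . \tag{11}
$$

For the lower bound, put $h_{N+1}=N_h+1$ and $g_j=h_j-h_{j-1}$. The gap $g_j$ contains $(g_j-r)_+$ empty windows of length $r$, and each has $A\ge2$ if $r\ge d$. Keeping only $d\le r<d+X$, the first sum in (11) is at least

$$
\frac{cX}{d^3}\sum_{j=1}^{N+1}\big[(g_j-d)_+-X\big].
$$

Because $\sum_j(g_j-d)=1-d$, we have $\sum_j|g_j-d|=2\sum_j(g_j-d)_++d-1$. This gives (10), with an error of at most $CV(NX^2/d^3+\ln d/d)$. By (C) and (D) the error is $o(N/L^2)$.

For the upper bound, suppose that all $|h_j-y_j|\le X$. Then $A\le C$ for every window, and $A=0$ for $r<d/2$. The windows crossing an end therefore contribute at most $C/d$.

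An inside window has $A\ne0$ only if two conditions hold: $r$ is within $2X$ of a positive multiple of $d$, and one of its edges is within $X+1$ of some $y_j$. These windows contribute at most $C\sum_{k\ge1}X(kd)^{-3}NX\le CNX^2/d^3$. The total error has the same form as before. ∎

*Proof of Theorem 1.* Put $E_*=U_0-N\Delta$. Below, $C_0$ denotes a constant independent of $b$.

We begin with the upper bound. In the layers $|h-y_j|<X$, take the normalized orbital

$$
f_j\propto e^{ik\ell}\cos\frac{\pi(h-y_j)}{2X},
$$

with $k$ chosen so that $\langle f_j,K_\theta f_j\rangle\le\tau+C_0/X^2$. Regard these layers as part of a torus of height $2X$.

If the event of Lemma 1 occurs on that torus, replace $f_j$ by $uf_j/\|uf_j\|$. Its one-body energy is at most $\tau-\Delta+C_0/X^2+o(L^{-2})$.

Otherwise keep $f_j$. The additional energy is then at most $\Delta+|\langle f_j,\varepsilon f_j\rangle|$, which does not depend on $\theta$. Its contribution to the disorder average is at most $C\omega^{3/2}\Delta+CW/L=o(L^{-2})$.

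The $N$ orbitals have disjoint supports. Their Slater determinant and Lemma 3 give

$$
\mathbb E\max_\theta\,[E-E_*-N\tau]_+\le\Big[\frac{C_0}{b^2}+o(1)\Big]\frac N{L^2}. \tag{12}
$$

For the lower bound, localize with $\chi_k=\cos[\pi(h-kX)/2X]$ on $|h-kX|<X$. Apply Lemma 2 with $\alpha=\omega^{3/2}$ on the torus formed by $(k-1)X<h\le(k+1)X$, and call the resulting variable $S_k$. This gives the one-body inequality

$$
K_\theta+\varepsilon\ge\tau-\Delta-\frac{C_0}{X^2}-o(L^{-2})-\lambda Z_{\lfloor h/X\rfloor},
$$

where $\lambda=C\omega^{1/2}/L^2$ and $Z_k=S_k^2+S_{k+1}^2$. We have $\mathbb Ee^{Z_k/8}\le2$. Variables $Z_k$ whose indices differ pairwise by at least three are independent.

Put $k_j=\lfloor h_j/X\rfloor$. In view of (10), we must show that

$$
\mathbb E\max_{\text{configurations}}\sum_{j=1}^N\big[\lambda Z_{k_j}-p|g_j-d|\big]\le o(N/L^2). \tag{13}
$$

Let $J=\{j:k_j-k_{j-1}\ge3\}$. For $j\notin J$ we have $g_j<d/2$, so half of the penalty is at least $pd/4$. No site is doubly occupied. Hence these electrons, with half of their penalty, contribute at most the sum of $(\lambda Z_{\lfloor h/X\rfloor}-pd/4)_+$ over all sites. The mean of that sum is at most

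$$
CNdL\lambda\,e^{-pd/32\lambda}=o(N/L^2),
$$

because $pd/\lambda\ge c\eta d/L\ge cd^{1/10}$.

The rest of (13) is at most

$$
pXN+\max_{k_1\le\dots\le k_N}\Big[\lambda\sum_{j\in J}Z_{k_j}-\frac p2\sum_{j=1}^N|X(k_j-k_{j-1})-d|\Big].
$$

The first term is $o(N/L^2)$, since $pX=c\eta b^2/L^2$. For the second, use $\max F\le8\lambda\ln\sum e^{F/8\lambda}$ and Jensen's inequality. For each sequence, the $Z_{k_j}$ with $j\in J$ are independent. The mean of the maximum is therefore at most

$$
8\lambda N\ln\Big[2\sum_{i\in\mathbb Z}e^{-p|Xi-d|/16\lambda}\Big]\le C\omega^{1/2}\Big(1+\ln\frac1\eta\Big)\frac N{L^2}.
$$

By (C) this is $o(N/L^2)$, which proves (13).

Thus (12) also holds for the negative part of $E-E_*-N\tau$. Letting $L\to\infty$ and then $b\to\infty$ proves (3).

The harmonics follow from $\theta^2=\pi^2/3+4\sum_n(-1)^nn^{-2}\cos n\theta$. The current converges pointwise because the concave function $L^2(E-E_*)/N-\theta^2$ tends uniformly to zero on $[-\pi,\pi]$. ∎

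*Proof of Theorem 2.* Since $N_w\le2$, the background potential in (1) is a constant plus a nonnegative potential supported within $d^{4/5}$ of the ends. We drop the constant. Put

$$
\Lambda=c_0W^2\ln d,
$$

with a small constant $c_0$ fixed below. By (B), $\Lambda\le c_0W$, $\Lambda L^2\to\infty$ and $\Delta\le\Lambda/c_0$.

*Step 1: deep traps are plentiful.* Take a box of side $\lceil C\Lambda^{-1/2}\rceil\ll L$ in $\ell$ and $h$, containing all $w$. Choose $C$ so that the box supports a normalized $f$ with $\langle f,K_0f\rangle\le\Lambda/2$. Call the box a *trap* if it supports an orbital of one-body energy at most $-\Delta-2\Lambda$. This property does not depend on $\theta$, because the flux can be gauged away in the box.

Consider the tilted site distribution $(1-\zeta\operatorname{sgn}\varepsilon)/W$, with $\zeta=12\Lambda/W$. Its mean is $-3\Lambda$ and its variance is $W^2/12-9\Lambda^2$. The change of variance alters $\Delta$ by only $o(\Lambda)$. Lemma 1, applied to $\varepsilon+3\Lambda$, shows that under the tilted law the box is a trap with probability at least $1/2$.

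The box has at most $C/\Lambda$ sites. The Cauchy-Schwarz inequality gives, for the original law,

$$
\mathbb P(\text{trap})\ge\tfrac14(1+\zeta^2)^{-C/\Lambda}\ge\tfrac14d^{-Cc_0}\ge\tfrac14d^{-1/10},
$$

where the last step fixes $c_0$.

Divide the ring into zones of height $\lceil10d^{4/5}\rceil$, with one such box at the center of each. There are at least $cNd^{1/5}$ zones. By Chernoff's bound, at least $2N$ of them contain a trap, except with probability $e^{-N}$. By (2), this exceptional event is negligible in (4), and we exclude it.

*Step 2: the chemical potential is low.* Let $\Psi'$ be a ground state of $N-1$ electrons, with the same $\rho_0$. Some zone with a trap has mean occupation at most $1/2$ in $\Psi'$.

Multiply $\Psi'$ by $\prod_j\chi(h_j)$, where $0\le\chi\le1$ has slope at most $2/L$. We choose $\chi=0$ within $2d^{4/5}$ of the center of that zone, and $\chi=1$ beyond $3d^{4/5}$. The squared norm remains at least $1/2$. The multiplier commutes with the interaction. Hence (5), applied in configuration space, shows that the energy rises by at most $C/L^2$, however strong $v$ is.

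An electron can now be placed in the trap, out of range of all the others. Therefore, for every $\theta$,

$$
\mu\equiv E_N-E_{N-1}\le-\Delta-\Lambda . \tag{14}
$$

*Step 3: regions that bind at this energy are rare.* Fix $\alpha>0$ so small that the term $C\alpha(\Delta+L^{-2})$ in (9), for the torus with $L'=L$, is at most $\Lambda/16$.

Let $s=L/(100M)$, with an integer $M$ fixed below. Take a partition $\sum\chi^2=1$ supported on boxes of side $2s$ in $\ell$ and $h$, each of which overlaps at most eight others. Call a box *bad* if the inequality

$$
K_\theta+\varepsilon\ge\alpha K_\theta-\Delta-\Lambda/4
$$

fails for some function supported in it. This depends only on the disorder in the box, and not on $\theta$.

By Lemma 2, a box is bad with probability at most $2e^{-c\alpha\Lambda/W^2}=2d^{-c_1}$, where $c_1>0$ does not depend on $M$. Fix $M\ge45/c_1$.

The localization error $C/s^2$ is less than $\Lambda/4$. So by (14), on functions that vanish on all bad boxes,

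$$
K_\theta+\varepsilon-\mu\ge\alpha K_\theta+\Lambda/2 . \tag{15}
$$

*Step 4: the electrons stay near the bad boxes.* We use Agmon's method [18] together with the Hoffmann-Ostenhof reduction to a one-body inequality [19].

For any $N$-electron ground state $\Psi$, put $f_x=c_x\Psi$. This is a vector-valued function with $\sum_x|f_x|^2=N$. Commuting $c_x$ with $\mathcal H$ gives

$$
[(K_\theta+\varepsilon-\mu)f]_x=-B_xf_x .
$$

Here $B_x$ is the sum of $\mathcal H-E_{N-1}$, $\sum_{y\ne x}v(r_{xy})n_y$ and the end potential. Each of these is nonnegative on states of $N-1$ electrons.

Let $D(x)$ be the graph distance from $x$ to the bad boxes, and put $F=e^{\gamma\min(D,s)}-1$ with $\gamma\le1$. Equations (5) and (15) give

$$
\alpha\langle Ff,K_\theta Ff\rangle+\frac\Lambda2\|Ff\|^2\le\sum_{\text{bonds}}(F_x-F_y)^2|f_x||f_y|\le C\gamma^2\big(\|Ff\|^2+N\big).
$$

Choose $\gamma=c\sqrt\Lambda$ so that $C\gamma^2\le\Lambda/4$. In the region $D\ge s$ the weight $F$ equals the constant $e^{\gamma s}-1$, and $\gamma s\to\infty$. Hence

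$$
\sum_{D\ge s}|f_x|^2\le CNe^{-2\gamma s},\qquad\sum_{\text{bonds in }D\ge s}|\nabla_\theta f|^2\le C\Lambda Ne^{-2\gamma s}. \tag{16}
$$

*Step 5: the flux is gauged away near the bad boxes.* The Hellmann-Feynman theorem gives $E'(\theta)=\sum_{\text{bonds}}a_{xy}j_{xy}$. Here $a_{xy}=1/L$ along the circumference and zero otherwise. The bond currents satisfy $|j_{xy}|\le2$ and $|j_{xy}|\le2|f_x||\nabla_\theta f|$. They are conserved in any ground state, so any lattice gradient may be subtracted from $a$.

Link two bad boxes if their distance is at most $5s$. Call a cluster *small* if it has fewer than $M$ boxes. The $3s$-neighborhood of a small cluster has diameter at most $L/4$. On it, $\ell$ has a single-valued branch $\tilde\ell$ with $|\tilde\ell|\le L/4$.

For each small cluster, subtract from $a$ the gradient of $\chi\tilde\ell/L$. Here $\chi$ equals one within distance $s+1$ of the cluster, vanishes beyond distance $2s$, and has slope at most $2/s$. The supports for different clusters are separated. The new vector potential is therefore bounded by $C/L$, and it vanishes within distance $s+1$ of every small cluster.

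Each remaining bond either lies in the region $D\ge s$, or has an end within distance $s$ of a cluster that is not small. By (16) and the Cauchy-Schwarz inequality, bonds of the first kind contribute to $|E'|$ at most

$$
\frac CL\,N\sqrt\Lambda\,e^{-2\gamma s}\le\frac{CN}{L^2}\,e^{-cL\sqrt\Lambda}.
$$

A bond of the second kind has $M$ bad boxes within distance $L$, and at least $M/9$ of them are pairwise disjoint. Only $CM^2$ boxes are that close, so this has probability at most $Cd^{-c_1M/9}\le Cd^{-5}$. The mean contribution of such bonds is at most $(C/L)\,NdL\,d^{-5}\le CN/(L^2d)$.

Both bounds are uniform in $\theta$. Since $L\sqrt\Lambda=\sqrt{c_0}\,WL\sqrt{\ln d}$, they prove (4). ∎

The proofs also indicate the mechanism, which differs from the screening proposed in Refs. [8,10]. A typical section of the ring is nearly ballistic. But an electron that is free to search $d$ layers finds a Lifshitz trap [20] of depth about $W^2\ln d$, the scale known for two-dimensional white noise [21]. Such a trap is much smaller than the circumference, so an electron in it hardly feels the flux. A short-range repulsion changes nothing, because there are enough well-separated traps for all the electrons.

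The $1/r$ interaction instead makes it costly for successive electrons to deviate from the spacing $d$. Each electron then has too few positions available to find a trap, which is the content of (13). The same interaction couples the angular positions only with strength $VL^2/d^3=\eta/L^2$. This is too weak to hinder rotation about the axis, so the $N$ single-electron currents add in phase.

In summary, for tall dilute rings we have proved that the Coulomb interaction enhances the persistent current of the exact ground state by an unbounded factor, up to the universal maximum. No repulsion of range below $d^{4/5}$ does so, whatever its strength. Whether a comparable theorem holds at metallic densities remains open.

**References**

[1] M. Büttiker, Y. Imry, and R. Landauer, Phys. Lett. **96A**, 365 (1983).

[2] V. Chandrasekhar *et al.*, Phys. Rev. Lett. **67**, 3578 (1991).

[3] A. C. Bleszynski-Jayich *et al.*, Science **326**, 272 (2009).

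[4] V. Ambegaokar and U. Eckern, Phys. Rev. Lett. **65**, 381 (1990); A. Schmid, *ibid.* **66**, 80 (1991).

[5] A. Müller-Groeling, H. A. Weidenmüller, and C. H. Lewenkopf, Europhys. Lett. **22**, 193 (1993); T. Giamarchi and B. S. Shastry, Phys. Rev. B **51**, 10915 (1995).

[6] G. Vignale, arXiv:cond-mat/9408102.

[7] M. Könenberg, T. Moser, R. Seiringer, and J. Yngvason, arXiv:1407.3568.

[8] D. Yoshioka and H. Kato, arXiv:cond-mat/9409038.

[9] D. Yoshioka and H. Kato, arXiv:cond-mat/9501105.

[10] G. Bouzerar and D. Poilblanc, arXiv:cond-mat/9412086.

[11] G. Benenti, X. Waintal, and J.-L. Pichard, arXiv:cond-mat/9904096.

[12] P. Schmitteckert, R. A. Jalabert, D. Weinmann, and J.-L. Pichard, arXiv:cond-mat/9804053.

[13] M. Hairer and C. Labbé, Electron. Commun. Probab. **20**, no. 43 (2015).

[14] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Sec. 8.1.

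[15] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995), Sec. 4.1.

[16] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[17] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986); C. Hainzl and R. Seiringer, Lett. Math. Phys. **61**, 75 (2002).

[18] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[20] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[21] R. Allez and K. Chouk, arXiv:1511.02718; K. Chouk and W. van Zuijlen, arXiv:1907.01352.
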